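\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cF}{\mathcal{F}}

\title[Zeros of characters of ${\rm GL}(n,q)$ from orthogonality]
{Zeros of characters of $\boldsymbol{\GL(n,q)}$ from orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gallagher, Larsen and Miller proved that a random irreducible character of
$\GL(n,q)$ vanishes at a random element with probability tending to $1$ as
$n\to\infty$, uniformly in $q$. We give a short proof that needs no description
of the characters, their degrees, or their number.
\end{abstract}
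\maketitle

\section{Introduction}

In 2014, Miller \cite{Miller} found that $\chi(g)=0$ for almost all pairs
$(\chi,g)$ in $\Irr(S_n)\times S_n$ when $n$ is large. Gallagher, Larsen and
Miller \cite{GLM} later established the same for the general linear groups.
This note gives an elementary proof of their theorem, with a rate of convergence.

\begin{theorem}\label{main}
Let $G=\GL(n,q)$, and let $P_{n,q}$ be the probability that $\chi(g)\neq0$ for a
uniformly random pair $(\chi,g)\in\Irr(G)\times G$. Then
\[
\sup_q P_{n,q}\to0\ \text{as}\ n\to\infty .
\]
More precisely, $\sup_q P_{n,q}=O_\varepsilon(n^{-1/2+\varepsilon})$ for every
$\varepsilon>0$.
\end{theorem}

The proof in \cite{GLM} shows that $\chi(g)$ is usually divisible by a large
prime, and concludes with a device of Burnside. It rests on Green's
parametrization of $\Irr(G)$ and degree formula \cite{Green}, on primitive prime
divisors of $q^m-1$, on bounds for the partition function, and on estimates of
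Fulman--Guralnick \cite{FG} and Larsen--Shalev \cite{LS}. Larsen and Miller
\cite{LM} used Lusztig's theory to carry that method over to the character
tables of simple groups of Lie type. Nam and Pusk\'as \cite{NP} count zeros in
the tables of reductive groups by means of Deligne--Lusztig characters, assuming
that $q$ grows faster than the rank.

We keep two ideas from \cite{GLM}: Burnside's device, and the use of a simple
irreducible factor of large degree $m$ in the characteristic polynomial of $g$.
Instead of looking for divisors of $\chi(g)$, we let a root of this factor vary
in $\F_{q^m}^\times$. The resulting elements are conjugate in sets of $m$, and
column orthogonality turns this into a saving of almost a factor $m$ in the
number of characters that are non-zero at $g$. The only prerequisites are basic
character theory and the rational canonical form.

For $g\in G=\GL(n,q)$, write $p_g$ for the characteristic polynomial, $c_g$ for
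the order of the centralizer, and $N_g$ for the number of $\chi\in\Irr(G)$ with
$\chi(g)\neq0$. Call $m$ a \emph{simple degree} of $g$ if $p_g$ has exactly one
monic irreducible factor of degree $m$, counted with multiplicity. Let
$\omega(m)$ be the number of distinct primes dividing $m$.

\begin{mainlemma}\label{A}
Every $g\in\GL(n,q)$ satisfies $N_g\le c_g$. If $m$ is a simple degree of $g$,
then
\begin{equation}\label{A:bound}
N_g\le \frac{6\cdot4^{\omega(m)}}{m}\,c_g .
\end{equation}
\end{mainlemma}

\begin{mainlemma}\label{B}
For each positive integer $M$, the proportion of elements of $\GL(n,q)$ with no
simple degree greater than $M$ is at most $4M/n+2/M$.
\end{mainlemma}

Lemma~\ref{A} is proved in Section~\ref{Sect:A} and Lemma~\ref{B} in
Section~\ref{Sect:B}. The bound $N_g\le c_g$ is classical (cf.\ \cite{Gallagher})
and underlies Miller's argument for $S_n$. Our proof of \eqref{A:bound} adapts
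two other known techniques. Virtual characters that vanish off the regular
elements of a subgroup come from the exceptional character theory of Brauer and
Suzuki \cite[Chapter~7]{Isaacs}. Taking a Fourier transform, retaining a set of
columns of full rank, and bounding the number of non-zero rows by a sum of
squares is a method for counting the characters in a block; see Sambale
\cite{Sambale} and the work of Brauer, Robinson and others cited there.
Lemma~\ref{B} is a variant of a step in \cite{GLM}. Statistics of this kind are
usually obtained from the cycle index of Kung and Stong (see \cite{Fulman}), but
a standard first moment count suffices here.

\section{Proof of Theorem~\ref{main} from Lemmas~\ref{A} and \ref{B}}

We may assume $0<\varepsilon<1$. Since $4\le p^{\varepsilon}$ for all but
finitely many primes $p$, there is a constant $C$, depending only on
$\varepsilon$, with $6\cdot4^{\omega(m)}\le Cm^{\varepsilon}$ for all $m$.

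Put $k=|\Irr(G)|$. If $g$ has a simple degree greater than $M$, then
$N_g\le CM^{\varepsilon-1}c_g$ by Lemma~\ref{A}. For the remaining $g$ we use
$N_g\le k$ and Lemma~\ref{B}. Each of the $k$ conjugacy classes contributes
$|G|$ to $\sum_g c_g$, so $\sum_g c_g=k|G|$, and
\[
P_{n,q}=\frac1{k|G|}\sum_{g\in G}N_g
\le CM^{\varepsilon-1}+\frac{4M}{n}+\frac2M .
\]
The right side does not involve $q$. Taking $M=\lceil\sqrt n\,\rceil$ proves the
theorem.\qed

\section{Proof of Lemma~\ref{A} by column orthogonality}\label{Sect:A}

We need Burnside's device in the following form.

\begin{lemma}\label{Burnside}
If $\alpha_1,\dots,\alpha_r$ are algebraic integers in a cyclotomic field and
$S=\sum_i|\alpha_i|^2$ is rational, then at most $S$ of the $\alpha_i$ are
non-zero.
\end{lemma}

\begin{proof}
Every automorphism $\sigma$ of the field commutes with complex conjugation, so
$\sum_i|\sigma(\alpha_i)|^2=S$. If $\alpha_i\ne0$, then
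$\prod_\sigma|\sigma(\alpha_i)|^2$ is a positive integer, so the mean of
$|\sigma(\alpha_i)|^2$ over $\sigma$ is at least $1$, by the inequality of
arithmetic and geometric means. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{A}]
Lemma~\ref{Burnside} and the relation $\sum_\chi|\chi(g)|^2=c_g$ give
$N_g\le c_g$. Suppose now that $m$ is a simple degree of $g$.

\smallskip
\emph{Step 1: a family containing $g$.}
Let $T=\F_{q^m}^\times$, and let $R$ be the set of elements of $T$ of degree $m$
over $\F_q$. By primary decomposition we can identify $\F_q^n$ with
$\F_{q^m}\oplus\F_q^{n-m}$ so that $g=t_0\oplus h$, where $t_0\in R$ acts by
multiplication and $p_h$ has no irreducible factor of degree $m$. For $t\in T$,
put $g_t=t\oplus h$.

If $t\in R$, then the characteristic polynomial of $t$ on $\F_{q^m}$ is
irreducible of degree $m$, and hence prime to $p_h$. So the centralizer of $g_t$
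is $T\times C_{\GL(n-m,q)}(h)$, which has order $c_g$. Moreover, for
$t,t'\in R$, the elements $g_t$ and $g_{t'}$ are conjugate exactly when $t$ and
$t'$ have the same minimal polynomial, that is, when $t'$ is one of the $m$
distinct elements $t,t^q,\dots,t^{q^{m-1}}$. Column orthogonality therefore
gives, for $t,t'\in R$,
\begin{equation}\label{orth}
\sum_{\chi\in\Irr(G)}\chi(g_{t'})\overline{\chi(g_t)}=
\begin{cases}
c_g&\text{if $t'\in\{t,t^q,\dots,t^{q^{m-1}}\}$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\smallskip
\emph{Step 2: integral Fourier coefficients.}
Since $T$ is cyclic, for each prime $p\mid m$ there is a linear character
$\lambda_p$ of $T$ with kernel $\F_{q^{m/p}}^\times$. The function
\begin{equation}\label{u}
u=\prod_{p\mid m}(1-\lambda_p)=\sum_{a=1}^{2^{\omega(m)}}\pm\mu_a,
\qquad\mu_a\in\Irr(T),
\end{equation}
is non-zero precisely on $R$. For $\chi\in\Irr(G)$ and $\theta\in\Irr(T)$, define
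\[
\alpha_{\chi,\theta}=\frac1{|T|}\sum_{t\in T}u(t)\theta(t)\chi(g_t).
\]
The restriction of $\chi$ to the abelian group $T\times\langle h\rangle$ is a sum
of linear characters. Thus $t\mapsto u(t)\theta(t)\chi(g_t)$ is a sum of terms,
each a root of unity times a linear character of $T$. Its mean
$\alpha_{\chi,\theta}$ is therefore a sum of roots of unity, and so an algebraic
integer in a cyclotomic field.

\smallskip
\emph{Step 3: few $\theta$ are needed.}
Let $E$ be the space of functions $f\colon R\to\C$ with $f(t^q)=f(t)$. It has
dimension $|R|/m$. Consider on $E$ the linear forms
\[
f\mapsto\frac1{|T|}\sum_{t\in R}u(t)\theta(t)f(t),\qquad\theta\in\Irr(T).
\]
If they all vanish at $f$, then $uf$, extended by zero to $T$, has all Fourier
coefficients zero, and so $f=0$. Hence the forms span the dual of $E$, and we can
choose from them a basis, indexed by a set $\Theta\subset\Irr(T)$ with
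\[
|\Theta|=|R|/m\le|T|/m .
\]
If $\chi(g)\ne0$, then $t\mapsto\chi(g_t)$ is a non-zero element of $E$, so
$\alpha_{\chi,\theta}\ne0$ for some $\theta\in\Theta$. Thus $N_g$ is at most the
number of pairs $(\chi,\theta)\in\Irr(G)\times\Theta$ with
$\alpha_{\chi,\theta}\neq0$.

\smallskip
\emph{Step 4: the sum of squares.}
Because $u$ vanishes off $R$, we can apply \eqref{orth}, and then \eqref{u}, to
get
\begin{align*}
\sum_{\theta\in\Theta}\sum_{\chi\in\Irr(G)}|\alpha_{\chi,\theta}|^2
&=\frac{c_g}{|T|^2}\sum_{\theta\in\Theta}\sum_{j=0}^{m-1}\sum_{t\in T}
(u\theta)(t^{q^j})\,\overline{(u\theta)(t)}\\
&=\frac{c_g}{|T|}\sum_{a,b}\sum_{j=0}^{m-1}\sum_{\theta\in\Theta}
\pm\bigl\langle(\mu_a\theta)^{q^j},\,\mu_b\theta\bigr\rangle_T .
\end{align*}
The inner product is $1$ if $\theta^{q^j-1}=\mu_b\mu_a^{-q^j}$, and $0$
otherwise. In particular the total is rational, so by Lemma~\ref{Burnside} and
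Steps 2 and 3 it is at least $N_g$.

Fix one of the $4^{\omega(m)}$ pairs $(a,b)$. For $j=0$, at most
$|\Theta|\le|T|/m$ characters $\theta$ contribute. For $0<j<m$, since $\Irr(T)$
is cyclic of order $q^m-1$, the number that contribute is at most
\[
\gcd(q^j-1,q^m-1)=q^{\gcd(j,m)}-1\le q^{m/2}-1\le2^{-m/2}|T| .
\]
Therefore
\[
N_g\le4^{\omega(m)}\Bigl(\frac1m+\frac{m}{2^{m/2}}\Bigr)c_g .
\]
On positive integers $m^2/2^{m/2}$ has maximum $9/2$, at $m=6$, and
\eqref{A:bound} follows.
\end{proof}

\section{A counting lemma: invariant subspaces}

For $g\in G$, let $V_g$ be $\F_q^n$ regarded as an $\F_q[x]$-module with $x$
acting as $g$.

\begin{lemma}\label{moment}
Let $W$ be a finite $\F_q[x]$-module on which $x$ acts invertibly. The mean, over
$g\in G$, of the number of submodules of $V_g$ isomorphic to $W$ is at most
$1/|\Aut(W)|$.
\end{lemma}

\begin{proof}
Let $J$ be the set of injective $\F_q$-linear maps $W\to\F_q^n$, which we may
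assume non-empty. A map $\iota\in J$ is a module homomorphism into $V_g$ exactly
when $g\circ\iota=\iota\circ x$. As $\iota\circ x\in J$ and $G$ is transitive on
$J$, this holds for a proportion $1/|J|$ of all $g$. So the mean number of
embeddings of $W$ in $V_g$ is $1$. Each submodule isomorphic to $W$ is the image
of $|\Aut(W)|$ embeddings.
\end{proof}

\section{Proof of Lemma~\ref{B}}\label{Sect:B}

Let $\cF_d$ be the set of monic irreducible polynomials $f\ne x$ of degree $d$
over $\F_q$. Counting their roots gives $|\cF_d|\le(q^d-1)/d$. For $f\in\cF_d$
and $i\ge1$, the module $W_{f,i}=\F_q[x]/(f^i)$ has dimension $di$ and
$(q^d-1)q^{d(i-1)}$ automorphisms. Each $V_g$ is a direct sum of such modules,
and $p_g$ is the product of the corresponding powers $f^i$.

If $g$ has no simple degree greater than $M$, then one of two things happens.

\smallskip
\emph{Case 1: all irreducible factors of $p_g$ have degree at most $M$.}
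For any $g\in G$, let $D_g$ be the sum of the dimensions of all submodules of
$V_g$ isomorphic to some $W_{f,i}$ with $\deg f\le M$. By Lemma~\ref{moment}, the
mean of $D_g$ over $G$ is at most
\[
\sum_{d=1}^M|\cF_d|\sum_{i\ge1}\frac{di}{(q^d-1)q^{d(i-1)}}
\le M\sum_{i\ge1}\frac{i}{2^{i-1}}=4M .
\]
In Case 1, $V_g$ is a direct sum of such submodules, so $D_g\ge n$. This case
therefore accounts for a proportion at most $4M/n$ of $G$.

\smallskip
\emph{Case 2: for some $d>M$, $p_g$ has at least two irreducible factors of
degree $d$, counted with multiplicity.}
Then $V_g$ has a submodule isomorphic to $W_{f,2}$ or to
$W_{f,1}\oplus W_{f',1}$, with $f,f'\in\cF_d$ possibly equal. For given $d$, this
is a list of $|\cF_d|(|\cF_d|+3)/2\le2|\cF_d|^2$ isomorphism types, each with at
least $(q^d-1)^2$ automorphisms. By Lemma~\ref{moment}, the proportion of $G$ in
Case 2 is at most
\[
\sum_{d>M}\frac{2|\cF_d|^2}{(q^d-1)^2}\le\sum_{d>M}\frac2{d^2}\le\frac2M .
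\]

Adding the two bounds proves Lemma~\ref{B}.\qed

\begin{thebibliography}{99}

\bibitem{Fulman}
J.~Fulman,
Random matrix theory over finite fields.
\emph{Bull.\ Amer.\ Math.\ Soc.} {\bf 39} (2002) 51--85.

\bibitem{FG}
J.~Fulman and R.~Guralnick,
Bounds on the number and sizes of conjugacy classes in finite Chevalley groups
with applications to derangements.
\emph{Trans.\ Amer.\ Math.\ Soc.} {\bf 364} (2012) 3023--3070.

\bibitem{Gallagher}
P.~X.~Gallagher,
Degrees, class sizes and divisors of character values.
\emph{J.~Group Theory} {\bf 15} (2012) 455--467.

\bibitem{GLM}
P.~X.~Gallagher, M.~J.~Larsen and A.~R.~Miller,
Many zeros of many characters of $\GL(n,q)$.
arXiv:1909.01111 (2019).

\bibitem{Green}
J.~A.~Green,
The characters of the finite general linear groups.
\emph{Trans.\ Amer.\ Math.\ Soc.} {\bf 80} (1955) 402--447.

\bibitem{Isaacs}
I.~M.~Isaacs,
\emph{Character Theory of Finite Groups.}
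Academic Press, New York, 1976.

\bibitem{LM}
M.~J.~Larsen and A.~R.~Miller,
The sparsity of character tables of high rank groups of Lie type.
arXiv:2006.00847 (2020).

\bibitem{LS}
M.~Larsen and A.~Shalev,
On the distribution of values of certain word maps.
\emph{Trans.\ Amer.\ Math.\ Soc.} {\bf 368} (2016) 1647--1661.

\bibitem{Miller}
A.~R.~Miller,
The probability that a character value is zero for the symmetric group.
\emph{Math.~Z.} {\bf 277} (2014) 1011--1015.

\bibitem{NP}
G.~Nam and A.~Pusk\'as,
The sparsity of character tables over finite reductive groups and its additive
analogue.
arXiv:2512.05773 (2025).

\bibitem{Sambale}
B.~Sambale,
Bounding the number of characters in a block of a finite group.
arXiv:1807.08238 (2018).

\end{thebibliography}
\end{document}
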